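\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Kh}{\widehat K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{C_{\mathrm{ord}}}
\newcommand{\Ch}{C_{\mathrm{hold}}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Approximability of Multi-Echelon Inventory Problems\\ with Submodular Ordering Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the submodular joint replenishment problem (SJRP) on a multi-echelon supply network. Items are made from other items according to an arbitrary acyclic bill of materials, demand is deterministic and varies over $T$ periods, and the ordering cost in each period is an arbitrary monotone submodular function. The model contains the SJRP, multi-level lot sizing, and distribution systems of any depth. Under constant demand rates, classical results solve it to within 2\%. For time-varying demand, this paper gives an $O(\log\log T)$-approximation whose guarantee does not depend on the size, depth, or shape of the network. The algorithm rounds a linear program with a selection rule that preserves the precedence of all stages at once. The paper also shows that no constant factor is achievable unless $\mathrm P=\mathrm{NP}$, even with linear holding costs, and that with general holding costs the guarantee is optimal up to a factor of $O(\log\log\log T)$.
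\end{abstract}

\section{Introduction}

Deterministic inventory models trade the fixed cost of placing orders against the cost of holding stock. For a single item with time-varying demand, this is the economic lot size model, which is solved by dynamic programming \citep{WW}. With many items, the decisions are coupled in two ways.

The first coupling comes from shared ordering costs. Items ordered together may use the same truck, machine, or supplier. The submodular joint replenishment problem (SJRP) of \citet{CELS} models this by charging a monotone submodular function of the set of items ordered in each period.

The second coupling comes from the flow of material. A retailer can only draw stock that has reached its warehouse, and a product can only be assembled after its components are made. This leads to multi-echelon models, such as the serial, assembly, and distribution systems, and the general multi-level lot sizing problem that underlies material requirements planning.

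When demand rates are constant, the two couplings are well understood together. \citet{Roundy} showed that power-of-two policies come within 2\% of the optimum in general acyclic networks, and \citet{FQZ} extended this to monotone submodular ordering costs. When demand varies over time, the known guarantees concern a single echelon or special networks, and for distribution trees they grow linearly with the number of echelons. This paper addresses the general model with time-varying demand, called here the \emph{multi-echelon SJRP}.

\subsection{Main contribution}

The first result (Theorem~\ref{thm:alg}) is an $O(\log\log T)$-approximation algorithm for the multi-echelon SJRP, where $T$ is the number of periods. It applies to every acyclic network with nonnegative echelon holding costs, and to every monotone submodular ordering cost given by a value oracle. The dependence on $T$ is the same as in the single-echelon guarantee of \citet{BO}. To the author's knowledge, no sublogarithmic guarantee independent of the depth was previously available, even for distribution trees with a separate setup cost at each location.

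The second result (Theorem~\ref{thm:hard}) shows that the constant-demand theory has no analogue for time-varying demand. Approximating the multi-echelon SJRP within any constant is NP-hard, even with linear holding costs. If items may have shelf lives, it is NP-hard to achieve a ratio of $c\log\log T/\log\log\log T$, for some constant $c>0$. The hard instances are simple. The network consists of disjoint serial lines, the items are partitioned into categories, and each category has a fixed cost that is paid whenever one of its items is ordered. This is an additive special case of the decomposable costs of \citet{LPZ}.

\subsubsection{Algorithm Overview}

The linear programming relaxation assigns a probability distribution over order periods to each stage that a demand passes through. The distributions move earlier as one goes upstream. A rounding must select one period from each distribution without reversing the order of any two stages. It must also send many different distributions to the same few periods, so that orders are shared. Selecting the median meets the first requirement but not the second. Reserving a separate range of quantiles for each stage keeps the stages in order, but loses a factor equal to the depth.

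The algorithm uses a rule that is monotone in the distribution, so its loss does not accumulate along a supply chain. The rule grows dyadic intervals around the median until almost all of the mass on one side is covered, and then selects a highly aligned point of the resulting range. The meaning of ``almost all'' is set by one threshold for each interval length. The thresholds are chosen from long intervals to short ones, and a potential built from the Lov\'asz extension pays for every period that the rule could select.

\subsection{Literature Review}

Serial systems with demand at the last stage are solvable in polynomial time \citep{Zangwill}, whereas the joint replenishment and one-warehouse multi-retailer problems are NP-hard \citep{AJR}. \citet{LRS} gave 2-approximations for joint replenishment and for assembly systems. \citet{LRSS} gave a 1.8-approximation for the one-warehouse multi-retailer problem. \citet{Stauffer} treated distribution systems with more echelons, with ratios linear in their number.

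For the single-echelon SJRP, \citet{CELS} obtained constant factors for tree, laminar, and cardinality costs, and \citet{LPZ} obtained a factor of $8k+1$ for costs that decompose over $k$ categories. For general submodular costs, \citet{NS} gave an $O(\log T/\log\log T)$-approximation under polynomial holding costs, and \citet{BO} gave an $O(\log\log\min(N,T))$-approximation for $N$ items. The last three papers replace each demand by a time window and serve it anywhere in that window. This step does not carry over to several echelons, because the windows of consecutive stages overlap. For the related submodular facility location problem, \citet{ENN} recently ruled out a constant factor in the value-oracle model.

Some ingredients below come from earlier work. Dyadic alignment, and the idea of choosing a level set whose cost is repaid by truncating the Lov\'asz extension, appear in \citet{BO}. Selecting a stable point of a distribution by choosing a height in a dyadic tree is reminiscent of private interior point algorithms \citep{KLMNS}. The lower bound starts from the hypergraph vertex cover theorem of \citet{DGKR}, and passes through partite hypergraphs with heavy dummy vertices, in the spirit of \citet{GSS}.

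\subsection{Paper Organization}

Section~\ref{sec:model} defines the model and its relaxation. Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:correct} proves its guarantee. Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} treats networks with exponentially many paths.

\section{Model}\label{sec:model}

Write $[n]=\{1,\dots,n\}$. There are $N$ items and $T\ge2$ periods, and ``polynomial time'' allows polynomial dependence on $T$. A \emph{schedule} is a sequence of sets $O_1,\dots,O_T\subseteq[N]$, where $O_s$ contains the items ordered in period $s$. Its ordering cost is $\sum_sK(O_s)$. The function $K$ is monotone and submodular with $K(\emptyset)=0$. In particular it is subadditive, and
\begin{equation}\label{eq:dr}
K(A'\cup B)-K(A')\le K(A\cup B)-K(A)\qquad\text{for all }A\subseteq A'\text{ and all }B.
\end{equation}
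Orders are uncapacitated and lead times are zero. Demands and holding costs are described by routes.

\begin{definition}[Route]
A \emph{route} $\rho$ consists of a due date $d\in[T]$, a sequence of items $i_1,\dots,i_n$ listed from downstream to upstream, and a nonincreasing function $h_\rho:[d]\to[0,\infty]$ with $h_\rho(d)<\infty$. Given a schedule, let $s_0=d$, and let $s_k$ be the latest period $s\le s_{k-1}$ with $i_k\in O_s$. The \emph{lag} of the route is $d-s_n$ and its \emph{holding cost} is $h_\rho(s_n)$. The cost is infinite if some $s_k$ does not exist.
\end{definition}

The multi-echelon SJRP asks for a schedule that minimizes the ordering cost plus the holding costs of a given collection of routes. Adding orders never increases a holding cost.

\subsection{Special Cases of the Multi-Echelon SJRP}

\paragraph{The SJRP.} This is the case in which every route has a single item.

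\paragraph{The network form.} In the standard multi-echelon model, the items are the nodes of an acyclic network, and one unit of item $i$ consumes $a_{ij}$ units of each of its components $j$. There is external demand $q_{id}\ge0$ for item $i$ in period $d$. Item $i$ has an \emph{echelon holding rate} $e_i\ge0$, the amount by which its holding rate exceeds that of its components. Once the order periods are fixed, it is optimal to meet every requirement from the latest possible order. Hence each positive demand $q_{i_1d}$ and each upstream path $i_1,\dots,i_n$ with $n\ge1$ form a route, with
\begin{equation}\label{eq:weight}
h_\rho(s)=w_\rho\,(d-s),\qquad w_\rho=q_{i_1d}\,a_{i_1i_2}\cdots a_{i_{n-1}i_n}\,e_{i_n}.
\end{equation}
Multi-level lot sizing is the case of additive $K$. Tree networks and networks of bounded depth have polynomially many routes. General networks may have exponentially many.

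\paragraph{Shelf lives.} Here a route costs nothing if its lag is at most a given limit, and its cost is infinite otherwise.

\subsection{The Relaxation}

For $v\in\mathbb R_+^N$, write $\{v\ge t\}=\{i:v_i\ge t\}$. Let $v|S$ agree with $v$ on $S$ and be zero elsewhere. Minima and positive parts of vectors are taken coordinatewise. The \emph{Lov\'asz extension} of $K$ is
\[
\Kh(v)=\int_0^\infty K(\{v\ge t\})\,dt .
\]
It is monotone and positively homogeneous. It is also convex \citep{Lovasz}, and hence subadditive. For every $t\ge0$, the definition gives
\begin{equation}\label{eq:split}
\Kh(v)=\Kh(\min(v,t))+\Kh((v-t)^+),\qquad t\,K(\{v\ge t\})\le\Kh(v).
\end{equation}

Let $z_{is}$ indicate that item $i$ is ordered in period $s$, and put $z_s=(z_{is})_{i\in[N]}$. Let $x^\rho_{ks}$ indicate that $s_k=s$ on route $\rho$. The following program is a relaxation of the problem, where $d$, $n$, and $i_k$ refer to the route $\rho$:
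\begin{align}
\text{minimize}\quad&\sum_{s=1}^T\Kh(z_s)+\sum_\rho\sum_{s=1}^dh_\rho(s)\,x^\rho_{ns}\tag{LP}\label{LP}\\
\text{subject to}\quad&\sum_{s=1}^dx^\rho_{ks}=1,&&\forall\rho,\ k\in[n],\notag\\
&\sum_{t\le s}x^\rho_{kt}\le\sum_{t\le s}x^\rho_{k+1,t},&&\forall\rho,\ k\in[n-1],\ s\in[d],\notag\\
&x^\rho_{ks}\le z_{i_ks},&&\forall\rho,\ k\in[n],\ s\in[d],\notag\\
&x\ge0,\quad0\le z\le1.\notag
\end{align}
Variables with infinite cost are fixed at zero. If the routes are listed explicitly, the ellipsoid method solves \eqref{LP} in polynomial time with a value oracle for $K$ \citep{GLS}. Fix an optimal solution $(x,z)$, and let $\Co$ and $\Ch$ be the two terms of its objective.

\section{Approximation Algorithm}\label{sec:alg}

Throughout, let
\[
m=\lceil\log_2T\rceil,\qquad L=\lceil\log_2(m+1)\rceil,\qquad\eps=1/8 .
\]

\begin{theorem}\label{thm:alg}
For explicitly listed routes, a deterministic polynomial-time algorithm finds a schedule with ordering cost at most $(96L+32)\Co$ and holding cost at most $8\Ch$. It is therefore an $O(\log\log T)$-approximation. For any instance in network form, a randomized polynomial-time algorithm finds an $O(\log\log T)$-approximate schedule with probability at least $9/10$.
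\end{theorem}

This section describes the deterministic algorithm. After solving \eqref{LP}, it uses only the variables $z$.

\subsection{Blocks and heavy items}

Identify period $s$ with the interval $(s-1,s]$, and set $z_s=0$ for $T<s\le2^m$. A \emph{dyadic interval} of \emph{height} $\delta$ is an interval $[p2^\delta,(p+1)2^\delta]\subseteq[0,2^m]$ with $p$ an integer. The endpoints of an interval $I$ are denoted $I^-$ and $I^+$. A \emph{block} is a dyadic interval of height $\delta\in\{0,\dots,m\}$. The blocks form a binary tree whose leaves are the periods.

Let $z(I)$ be the sum of $z_s$ over the periods $I^-<s\le I^+$. The set of \emph{heavy} items of a block $I$ is
\[
H(I)=\{z(I)\ge\eps\}.
\]
By \eqref{eq:split} and subadditivity, for every $\delta\in\{0,\dots,m\}$,
\begin{equation}\label{eq:level}
\sum_{I\text{ of height }\delta}K(H(I))\le8\Co .
\end{equation}

\subsection{Step 1: Choosing a threshold for each height}

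The algorithm chooses thresholds $\theta_m,\theta_{m-1},\dots,\theta_0\in[0,\eps]$, in this order. Write $\theta(I)=\theta_\delta$ when $I$ has height $\delta$.

\begin{definition}[Credit]
The \emph{credit} of an item $i\in H(I)$ in block $I$ is
\[
u_i(I)=\min\Big\{\eps,\ \min_{I'\supsetneq I}\big[\theta(I')+z_i(I')-z_i(I)\big]\Big\},
\]
where $I'$ ranges over blocks. For $i\notin H(I)$, the credit is $u_i(I)=0$.
\end{definition}

The credits at height $\delta$ depend only on the thresholds of greater heights. Once those are fixed, compute
\[
g_\delta(j)=\sum_{I\text{ of height }\delta}K\big(\{i\in H(I):u_i(I)\ge j\eps/L\}\big),\qquad j=0,\dots,L .
\]
Let $j_\delta$ be the smallest $j<L$ with $g_\delta(j)\le2g_\delta(j+1)$, and let $j_\delta=L$ if there is no such $j$. Set $\theta_\delta=j_\delta\,\eps/L$, and for each block of height $\delta$ define
\[
A(I)=\{i\in H(I):u_i(I)\ge\theta(I)\}.
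\]

\subsection{Step 2: Placing the orders}

The algorithm places three kinds of orders.
\begin{enumerate}[label=(O\arabic*)]
\item For each block $I$ of height $0$, order $H(I)$ in period $I^+$.
\item For each block $I$ of positive height, with halves $I_1$ and $I_2$, order $H(I_1)\cap H(I_2)$ in period $(I^-+I^+)/2$.
\item For each block $I$, order $A(I)$ in periods $I^-$ and $I^+$.
\end{enumerate}
Orders outside $[T]$ are discarded, and $O_s$ is the union of the sets ordered in period $s$. There are fewer than $4T$ blocks, so both steps take polynomial time.

\section{Correctness of the Approximation Algorithm}\label{sec:correct}

Section~\ref{sec:feas} shows that every route is served at a small holding cost. That argument works for any thresholds in $[0,\eps]$. Section~\ref{sec:cost} uses the particular thresholds of Step~1 to bound the ordering cost.

\subsection{Feasibility}\label{sec:feas}

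\begin{proposition}\label{prop:hold}
The schedule serves every route, and its holding cost is at most $8\Ch$.
\end{proposition}

The proof uses the following selection rule. Let $\mu$ be a probability distribution on $[T]$. Spread the mass $\mu_s$ uniformly over $(s-1,s]$, and let $F$ be the resulting distribution function on $[0,2^m]$. Note that $F$ is 1-Lipschitz. Allow dyadic intervals of heights $-1$ and $-2$ as well, with threshold $\eps$. Call a dyadic interval $I$
\begin{align*}
\text{\emph{right-admissible}}&\quad\text{if }F(I^-)\le\tfrac12\text{ and }F(I^+)\le\tfrac78-\theta(I),\\
\text{\emph{left-admissible}}&\quad\text{if }F(I^+)\ge\tfrac12\text{ and }F(I^-)\ge\tfrac18+\theta(I).
\end{align*}
Let $r$ be the largest right endpoint of a right-admissible interval. Let $\ell$ be the smallest left endpoint of a left-admissible interval.

The interval of height $-2$ with $F(I^-)\le\frac12<F(I^+)$ has $F(I^+)\le\frac34$, so it is right-admissible. The mirror statement also holds. Thus $\ell$ and $r$ exist, and
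\begin{equation}\label{eq:range}
\tfrac18\le F(\ell)<\tfrac12<F(r)\le\tfrac78 .
\end{equation}
Let $\delta$ be the largest integer such that $[\ell,r]$ contains a multiple of $2^\delta$. This multiple is unique, since one of any two consecutive multiples is a multiple of $2^{\delta+1}$. Call it $\varphi$. The \emph{selected period} of $\mu$ is $\tau(\mu)=\lceil\varphi\rceil$. By \eqref{eq:range},
\begin{equation}\label{eq:quant}
\sum_{s\le\tau(\mu)}\mu_s\ge\tfrac18,\qquad\sum_{s\ge\tau(\mu)}\mu_s\ge\tfrac18 .
\end{equation}

The next two lemmas show that the rule respects precedence and selects only periods in which an order is placed.

\begin{lemma}\label{lem:mono}
If $\sum_{t\le s}\mu'_t\ge\sum_{t\le s}\mu_t$ for all $s$, then $\tau(\mu')\le\tau(\mu)$.
\end{lemma}

\begin{proof}
Use primes for the objects defined by $\mu'$, so that $F'\ge F$ everywhere. An interval that is right-admissible for $\mu'$ is right-admissible for $\mu$, which gives $r'\le r$. An interval that is left-admissible for $\mu$ is left-admissible for $\mu'$, which gives $\ell'\le\ell$.

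Suppose that $\varphi<\varphi'$. Then $\ell'\le\ell\le\varphi<\varphi'\le r'\le r$, so both points lie in both ranges. By uniqueness, each of them is a multiple of a larger power of two than the other. This is impossible.
\end{proof}

\begin{lemma}\label{lem:ordered}
If $\mu_s\le z_{is}$ for all $s$, then $i\in O_{\tau(\mu)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:quant}, $\tau(\mu)\in[T]$. Let $P=[\varphi-2^\delta,\varphi+2^\delta]$, with $\delta$ as in the definition of $\varphi$. This is a dyadic interval. Its endpoints are multiples of $2^{\delta+1}$, so $P^-<\ell$ and $P^+>r$. Therefore $F(P^-)<\frac12<F(P^+)$, and $P$ is neither right-admissible nor left-admissible. Since $\theta(P)\le\frac18$, it follows that
\[
F(P^-)<\tfrac14,\qquad F(P^+)>\tfrac34 .
\]

If $\varphi$ is not an integer, then $P$ lies within period $\tau(\mu)$. That period has mass above $\frac12$, so (O1) orders item $i$ in it. Assume from now on that $\varphi$ is an integer, so that $\tau(\mu)=\varphi$.

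If $\frac38\le F(\varphi)\le\frac58$, then both halves of $P$ are blocks with mass above $\eps$. Hence (O2) orders item $i$ in period $\varphi$.

Suppose that $F(\varphi)>\frac58$. Let $I$ be the longest right-admissible interval with $I^+=r$. Since $F(I^-)\le\frac12$, the point $\varphi$ lies in $(I^-,r]$. The endpoint $r$ is a multiple of a larger power of two than any interior point of $I$, so $\varphi=r$. Moreover, $I$ is a block, since otherwise $[r-1,r]$ would be a longer right-admissible interval. Its mass exceeds $\frac58-\frac12=\eps$, so $i\in H(I)$.

Now let $I'\supsetneq I$ be a block. It has $F(I'^-)\le\frac12$, and it is not right-admissible, by the choice of $r$ and $I$. Therefore
\[
z_i(I')-z_i(I)\ge F(I'^+)-F(I^+)>\big(\tfrac78-\theta(I')\big)-\big(\tfrac78-\theta(I)\big)=\theta(I)-\theta(I').
\]
This holds for every such $I'$, so $u_i(I)\ge\theta(I)$. Thus $i\in A(I)$, and (O3) orders item $i$ in period $I^+=\varphi$.

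The case $F(\varphi)<\frac38$ is the mirror image. There $\varphi=\ell=I^-$ for a block $I$ with $i\in A(I)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hold}]
Fix a route $\rho$, and let $t_k$ be the selected period of the distribution $(x^\rho_{ks})_s$. By \eqref{eq:quant}, $t_1\le d$. By Lemma~\ref{lem:mono}, $t_1\ge t_2\ge\dots\ge t_n$. By Lemma~\ref{lem:ordered}, $i_k\in O_{t_k}$ for all $k$. Induction on $k$ now shows that $s_k$ exists and $s_k\ge t_k$. Since $h_\rho$ is nonnegative and nonincreasing, \eqref{eq:quant} gives
\[
h_\rho(s_n)\le h_\rho(t_n)\le8\sum_{s\le t_n}h_\rho(s)\,x^\rho_{ns}.
\]
Summing over the routes completes the proof.
\end{proof}

\subsection{Bounding the cost of the orders}\label{sec:cost}

\begin{proposition}\label{prop:order}
The ordering cost of the schedule is at most $(96L+32)\Co$.
\end{proposition}

Summing \eqref{eq:level} over all heights would give only $O(\log T)\Co$. The proof instead divides $\Co$ among the blocks. Let $c(I)=\min(z(I),\eps)$. For a block $I$ with halves $I_1$ and $I_2$, define its \emph{saving} by
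\[
\Delta(I)=\Kh(c(I_1))+\Kh(c(I_2))-\Kh(c(I)).
\]
The savings telescope. Writing $I_0=[0,2^m]$ for the root,
\begin{equation}\label{eq:tele}
\Kh(c(I_0))+\sum_I\Delta(I)=\sum_s\Kh(\min(z_s,\eps))\le\Co .
\end{equation}

The next lemma shows that the saving pays for two things. One is the mass that the heavy items of one half have in the other half. The other is the loss in sharing when heavy items are divided between the halves.

\begin{lemma}\label{lem:saving}
Let $I$ have halves $I_1$ and $I_2$, and write $c_k=c(I_k)$ and $H_k=H(I_k)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Kh(c_2|H_1)\le\Delta(I)$ and $\Kh(c_1|H_2)\le\Delta(I)$;
\item $\Kh(v|H_1)+\Kh(v|H_2)\le\Kh(v)+\Delta(I)$ for every $v\in[0,\eps]^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Note that $c(I)=\min(c_1+c_2,\eps)$. Subadditivity and \eqref{eq:split} give
\[
\Kh(c_1)+\Kh(c_2)\ge\Kh(c_1+c_2)=\Kh(c(I))+\Kh\big((c_1+c_2-\eps)^+\big).
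\]
Since $c_1=\eps$ on $H_1$, the vector $(c_1+c_2-\eps)^+$ dominates $c_2|H_1$. Likewise it dominates $c_1|H_2$.

(b) Put $J(S_1,S_2)=K(S_1)+K(S_2)-K(S_1\cup S_2)$. By \eqref{eq:dr}, $J$ is nondecreasing in each argument. Together with the monotonicity of $K$, this shows that every set $S$ satisfies
\[
K(S\cap H_1)+K(S\cap H_2)\le K(S)+J(H_1,H_2).
\]
Take $S=\{v\ge t\}$ and integrate over $t\in(0,\eps]$. It then suffices to prove that $\eps J(H_1,H_2)\le\Delta(I)$.

Let $U=H_1\cup H_2$, and obtain $c'_k$ from $c_k$ by raising the coordinates in $U$ to $\eps$. For $t\le\eps$, the set $\{c_k\ge t\}$ contains $H_k$. Hence \eqref{eq:dr} gives
\[
\Kh(c'_k)\le\Kh(c_k)+\eps\big(K(U)-K(H_k)\big),\qquad k=1,2 .
\]
On the other hand, $\min(c'_1+c'_2,\eps)=c(I)$, and $c'_1+c'_2=2\eps$ on $U$. As in part (a),
\[
\Kh(c'_1)+\Kh(c'_2)\ge\Kh(c(I))+\eps K(U).
\]
Combining these inequalities yields $\Delta(I)\ge\eps\big(K(H_1)+K(H_2)-K(U)\big)$, as required.
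\end{proof}

When credits pass from a block to its halves, they are first truncated at the threshold of the block. Define the amount \emph{spent} in block $I$ by
\[
\Gamma(I)=\Kh(u(I))-\Kh\big(\min(u(I),\theta(I))\big)=\int_{\theta(I)}^{\eps}K(\{u(I)\ge t\})\,dt .
\]

\begin{lemma}\label{lem:spent}
$\sum_I\Gamma(I)\le3\Co$, where the sum runs over all blocks.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:saving}, and let $v=\min(u(I),\theta(I))$. The blocks that strictly contain $I_1$ are $I$ and the blocks that strictly contain $I$. So for $i\in H_1\subseteq H(I)$,
\[
u_i(I_1)=\min\{\eps,\ v_i+z_i(I_2)\}.
\]
Therefore $u(I_1)\le v|H_1+c_2|H_1$, and likewise $u(I_2)\le v|H_2+c_1|H_2$. By subadditivity and Lemma~\ref{lem:saving},
\[
\Kh(u(I_1))+\Kh(u(I_2))\le\Kh(v)+3\Delta(I)=\Kh(u(I))-\Gamma(I)+3\Delta(I).
\]
A block of height $0$ has $\Gamma(I)\le\Kh(u(I))$. Summing over the tree gives
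\[
\sum_I\Gamma(I)\le\Kh(u(I_0))+3\sum_I\Delta(I).
\]
Since $u(I_0)\le c(I_0)$, the claim follows from \eqref{eq:tele}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
By subadditivity, the three kinds of orders can be charged separately. Orders (O1) cost at most $8\Co$, by \eqref{eq:level}. For (O2), Lemma~\ref{lem:saving}(a) gives $\eps K(H_1\cap H_2)\le\Delta(I)$. These orders therefore cost at most $8\Co$, by \eqref{eq:tele}.

For (O3), fix a height $\delta$. The sets $A(I)$ of this height have total cost $g_\delta(j_\delta)$. If $j_\delta<L$, restrict the integral defining $\Gamma(I)$ to $[\theta_\delta,\theta_\delta+\eps/L]$ to obtain
\[
g_\delta(j_\delta)\le2g_\delta(j_\delta+1)\le\frac{2L}{\eps}\sum_{I\text{ of height }\delta}\Gamma(I).
\]
If $j_\delta=L$, then $g_\delta$ at least halves at every step, so \eqref{eq:level} gives
\[
g_\delta(L)\le2^{-L}g_\delta(0)\le\frac{8\Co}{m+1}.
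\]
Summing over the $m+1$ heights and applying Lemma~\ref{lem:spent} gives $\sum_IK(A(I))\le(48L+8)\Co$. Each set $A(I)$ is ordered at most twice, and the bound follows.
\end{proof}

Propositions~\ref{prop:hold} and~\ref{prop:order} prove Theorem~\ref{thm:alg} for explicitly listed routes. Appendix~\ref{app} extends it to the network form.

\section{Hardness of Approximation}\label{sec:hard}

Call an instance a \emph{line instance} if it has the following form. The network is a disjoint union of serial lines, each with one demand at its downstream end. The items are partitioned into categories, and $K(S)$ is the sum of the fixed costs of the categories that meet $S$.

\begin{theorem}\label{thm:hard}
\begin{enumerate}[label=(\alph*)]
\item For every constant $\gamma$, it is NP-hard to approximate line instances in network form within a factor of $\gamma$.
\item There is a constant $c>0$ such that, for every sufficiently large fixed $T$, it is NP-hard to approximate line instances with shelf lives and $T$ periods within a factor of $c\log\log T/\log\log\log T$.
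\end{enumerate}
\end{theorem}

The reduction turns vertices of a hypergraph into categories and hyperedges into lines. A line has a short lag only if one of its categories is ordered inside a particular window. Each category has $M$ disjoint candidate windows, lying at different distance scales from a common period. It can be ordered in all of them, which corresponds to putting its vertex in a cover.

\subsection{Construction}

A \emph{cover} of a hypergraph is a set of vertices that meets every edge. The following result is due to \citet{DGKR}. Fix $k\ge3$ and $\eta>0$, and consider hypergraphs whose edges have at most $k$ vertices and whose vertex weights $w$ sum to $1$. It is NP-hard to distinguish those with a cover of weight at most $\frac1{k-1}+\eta$ (the YES case) from those in which every cover has weight at least $1-\eta$ (the NO case). Only the weaker bounds $2/k$ and $2/3$ are needed here.

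\begin{lemma}\label{lem:partite}
Fix $k\ge3$ and let $D=2k$. Consider hypergraphs with parts $V_1,\dots,V_D$ and total weight $D+1$, in which every edge has exactly one vertex in each part. It is NP-hard to distinguish those with a cover of weight at most $2/k$ from those in which every cover has weight at least $1/3$.
\end{lemma}

\begin{proof}
Start from a hypergraph $G$ as above. Part $V_i$ contains a copy of each vertex $v$ of $G$, with weight $w(v)/D$, and a dummy vertex of weight $1$. For each edge of $G$ and each assignment of its vertices to distinct parts, create an edge from the corresponding copies and the dummies of the remaining parts.

All copies of a cover of $G$ form a cover of the same weight. Conversely, consider a cover of weight below $1$, which therefore contains no dummy. The vertices of $G$ with more than $k$ copies in it cover $G$. Otherwise, each vertex of some edge would have at least $k$ unused copies, and these could be chosen greedily in distinct parts. In the NO case, the weight is therefore at least $\frac12\cdot\frac23$.
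\end{proof}

Fix a hypergraph from Lemma~\ref{lem:partite}, with edge set $E$. Let $M=k(D+1)$. Let $B=M|E|$ for part (a) of the theorem, and $B=2$ for part (b). Put
\[
\sigma_i=(2M)^i,\qquad p_D=2\sigma_{D+1},\qquad R=B^{p_D},\qquad T=3R .
\]
In this section, \emph{periods are numbered backwards}. Thus the periods of a route satisfy $s_0\le s_1\le\dots\le s_D$, and its lag is $s_D-s_0$.

\paragraph{Frames.} A \emph{frame} is a tuple $(b_1,j_1,\dots,j_D)$ in $\Omega=[R]\times[M]^D$. For $i\in[D]$, it determines exponents, periods, and windows by
\[
p_{i-1}=p_i-2j_i\sigma_i,\qquad b_{i+1}=b_i+B^{p_{i-1}},\qquad
W_i=\big[\,b_i+B^{p_{i-1}-\sigma_i},\ b_i+B^{p_{i-1}+\sigma_i}\big).
\]
All of these exponents lie in $[0,p_D]$, and $p_0<p_1<\dots<p_D$. The exponent $p_i$ depends only on $j_{>i}=(j_{i+1},\dots,j_D)$. The \emph{allowance} of the frame is $\Lambda=2B^{p_{D-1}}$. Summing a geometric series gives $b_{D+1}-b_1\le\Lambda\le R$, so every $b_i$ lies in $[2R]$.

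\paragraph{Categories.} For each $i\in[D]$, $v\in V_i$, $b\in[2R]$, and $j_{>i}\in[M]^{D-i}$, create a category $(v,b,j_{>i})$ with fixed cost
\[
\frac{w(v)}{R\,M^{D-i}} .
\]
The fixed costs of all categories of a vertex $v$ add up to $2w(v)$.

\paragraph{Lines.} For each frame and each edge $(v_1,\dots,v_D)$, create a serial line of $D$ new items with one unit of demand, due in period $b_2$. Its $i$th item from the downstream end belongs to category $(v_i,b_i,j_{>i})$.

For part (b), the line has shelf life $\Lambda$. For part (a), all multipliers are $1$, the most upstream item has echelon holding rate $1/(\Lambda|\Omega||E|)$, and the other echelon rates are zero. For fixed $k$, the instance has polynomial size in both cases.

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If there is a cover $U$ of weight at most $2/k$, then some schedule costs at most $9M/k$.
\end{lemma}

\begin{proof}
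Order all items of category $(v,b,j_{>i})$ in periods $b$ and $b+B^{p_i}$. If $v\in U$, also order them in the $M$ periods $b+B^{p_i-2j\sigma_i}$ for $j\in[M]$. The ordering cost is at most
\[
4(D+1)+2Mw(U)\le8M/k .
\]
Consider a line, and choose $i^*$ with $v_{i^*}\in U$. Its $i$th item is ordered in period
\[
t_i=\begin{cases}
b_i+B^{p_i}&\text{if }i<i^*,\\
b_i+B^{p_{i-1}}=b_{i+1}&\text{if }i=i^*,\\
b_i&\text{if }i>i^*.
\end{cases}
\]
These periods satisfy $b_2\le t_1\le\dots\le t_D\le b_{D+1}$. The lag of the line is therefore at most $\Lambda$. The total holding cost is $0$ in part (b), and at most $1\le M/k$ in part (a).
\end{proof}

\begin{lemma}\label{lem:no}
If every cover has weight at least $1/3$, then every schedule costs at least $M/3$. This remains true if further periods are appended after period $T$.
\end{lemma}

\begin{proof}
Fix a schedule of finite cost. In a given frame, call $v\in V_i$ \emph{marked} if some item of category $(v,b_i,j_{>i})$ is ordered in a period of $W_i$.

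First consider the ordering cost. Fix a category $(v,b,j_{>i})$ and a period in which its fixed cost is paid. The $M$ values of $j_i$ give disjoint windows $W_i$, so at most one of them contains this period. In a uniformly random frame, $b_i$ is uniform on $R$ values given $j_1,\dots,j_D$. Hence this payment marks $v$ with probability at most $1/(RM^{D-i+1})$. Multiplying by $w(v)$ and summing over all payments gives
\begin{equation}\label{eq:no1}
\text{ordering cost}\ \ge\ M\cdot\mathbb E\big[\text{weight of the marked vertices}\big].
\end{equation}

Next, suppose that in some frame an edge has no marked vertex, and consider its line. The claim is that $s_i\ge W_i^+$ for every $i\in[D]$. The due date $s_0=b_1+B^{p_0}$ is at least $W_1^-$. If $s_{i-1}\ge W_i^-$, then $s_i\ge W_i^+$, because the $i$th item is not ordered in $W_i$. For $i<D$, the induction continues because
\[
W_i^+-b_{i+1}=B^{p_{i-1}}\big(B^{\sigma_i}-1\big)\ge B^{p_{i-1}}\ge B^{p_i-\sigma_{i+1}}=W_{i+1}^--b_{i+1},
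\]
where the second inequality uses $2j_i\sigma_i\le\sigma_{i+1}$. This proves the claim.

The lag of this line is thus at least $B^{p_{D-1}+\sigma_D}\ge B\Lambda$. In part (b), this violates the shelf life. In part (a), the line has holding cost at least $B/(|\Omega||E|)=M/|\Omega|$. In both cases,
\begin{equation}\label{eq:no2}
\text{holding cost}\ \ge\ M\cdot\mathbb P\big[\text{the marked vertices are not a cover}\big].
\end{equation}
In every frame, the marked vertices either have weight at least $1/3$ or fail to be a cover. Adding \eqref{eq:no1} and \eqref{eq:no2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:partite}, \ref{lem:yes}, and~\ref{lem:no}, any ratio below $k/27$ is NP-hard to achieve. Since $k$ is arbitrary, part (a) follows.

In part (b), the construction uses $T_k=3\cdot2^{p_D}$ periods. This number depends only on $k$, and $\log\log T_k=O(k\log k)$. Given a large $T$, take the largest $k$ with $T_k\le T$ and pad the horizon. Then $k=\Omega(\log\log T/\log\log\log T)$.
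\end{proof}

\section{Conclusions}\label{sec:concl}

This paper determines the approximability of the multi-echelon SJRP, as a function of the horizon, up to a factor of $O(\log\log\log T)$. A single monotone rounding gives an $O(\log\log T)$ guarantee for all acyclic networks and all monotone submodular ordering costs. Serial lines coupled through disjoint categories already rule out a constant factor.

The lower bound uses both joint ordering costs and many echelons. It therefore says nothing about the single-echelon SJRP. It also leaves open whether distribution trees, or general networks, admit a constant factor when each item has only its own setup cost.

\begin{thebibliography}{99}\small

\bibitem[Arkin et~al.(1989)]{AJR} E.~Arkin, D.~Joneja, R.~Roundy. Computational complexity of uncapacitated multi-echelon production planning problems. \emph{Operations Research Letters} 8, 1989.

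\bibitem[Bosman and Olver(2020)]{BO} T.~Bosman, N.~Olver. Improved approximation algorithms for inventory problems. \emph{IPCO}, 2020. arXiv:1912.00101.

\bibitem[Cheung et~al.(2016)]{CELS} M.~Cheung, A.~Elmachtoub, R.~Levi, D.~Shmoys. The submodular joint replenishment problem. \emph{Mathematical Programming} 158, 2016.

\bibitem[Dinur et~al.(2005)]{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM Journal on Computing} 34, 2005.

\bibitem[Elmachtoub et~al.(2026)]{ENN} A.~Elmachtoub, B.~Natura, M.~Neuwohner. Settling the approximability of submodular facility location. arXiv:2610.18828, 2026.

\bibitem[Federgruen et~al.(1992)]{FQZ} A.~Federgruen, M.~Queyranne, Y.-S.~Zheng. Simple power-of-two policies are close to optimal in a general class of production/distribution networks with general joint setup costs. \emph{Mathematics of Operations Research} 17, 1992.

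\bibitem[Gr\"otschel et~al.(1988)]{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Guruswami et~al.(2015)]{GSS} V.~Guruswami, S.~Sachdeva, R.~Saket. Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs. \emph{SIAM Journal on Discrete Mathematics} 29, 2015.

\bibitem[Kaplan et~al.(2020)]{KLMNS} H.~Kaplan, K.~Ligett, Y.~Mansour, M.~Naor, U.~Stemmer. Privately learning thresholds: closing the exponential gap. \emph{COLT}, 2020.

\bibitem[Langberg and Schulman(2010)]{LS} M.~Langberg, L.~Schulman. Universal $\epsilon$-approximators for integrals. \emph{SODA}, 2010.

\bibitem[Levi et~al.(2026)]{LPZ} R.~Levi, G.~Perakis, E.~Zhang. Approximation algorithms for inventory problems with decomposable submodular ordering costs. arXiv:2607.21858, 2026.

\bibitem[Levi et~al.(2006)]{LRS} R.~Levi, R.~Roundy, D.~Shmoys. Primal-dual algorithms for deterministic inventory problems. \emph{Mathematics of Operations Research} 31, 2006.

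\bibitem[Levi et~al.(2008)]{LRSS} R.~Levi, R.~Roundy, D.~Shmoys, M.~Sviridenko. A constant approximation algorithm for the one-warehouse multiretailer problem. \emph{Management Science} 54, 2008.

\bibitem[Lov\'asz(1983)]{Lovasz} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem[Nagarajan and Shi(2016)]{NS} V.~Nagarajan, C.~Shi. Approximation algorithms for inventory problems with submodular or routing costs. \emph{Mathematical Programming} 160, 2016.

\bibitem[Roundy(1986)]{Roundy} R.~Roundy. A 98\%-effective lot-sizing rule for a multi-product, multi-stage production/inventory system. \emph{Mathematics of Operations Research} 11, 1986.

\bibitem[Stauffer(2018)]{Stauffer} G.~Stauffer. Approximation algorithms for $k$-echelon extensions of the one warehouse multi-retailer problem. \emph{Mathematical Methods of Operations Research} 88, 2018.

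\bibitem[Wagner and Whitin(1958)]{WW} H.~Wagner, T.~Whitin. Dynamic version of the economic lot size model. \emph{Management Science} 5, 1958.

\bibitem[Zangwill(1969)]{Zangwill} W.~Zangwill. A backlogging model and a multi-echelon model of a dynamic economic lot size production system: a network approach. \emph{Management Science} 15, 1969.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:alg} for the Network Form}\label{app}

This appendix replaces the routes of a network by a sample of polynomial size. The method is importance sampling, as in \citet{LS}.

Delete the items that lie on no route. Every remaining item must be ordered at least once, so $K([N])\le\OPT$. Call a schedule \emph{complete} if $O_1=[N]$. A complete schedule serves every route, and making a schedule complete adds at most $\OPT$ to its cost.

With the weights of \eqref{eq:weight}, let $Z_{di}$ be the total weight of the routes that have due date $d$ and contain item $i$. Let $\nu\le NT$ be the number of pairs $(d,i)$ with $Z_{di}>0$. If $\nu=0$, holding is free, and ordering only in period $1$ is optimal. Otherwise, draw a route by choosing one of these pairs uniformly, and then choosing one of its routes with probability proportional to its weight. A route $\rho$ with due date $d$ and positive weight is drawn with probability
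\[
\pi_\rho=\frac{w_\rho}{\nu}\sum_{i\in\rho}\frac1{Z_{di}} .
\]
The weights are products along paths of an acyclic network. Dynamic programming therefore computes the numbers $Z_{di}$ and performs the sampling in polynomial time.

Draw $Q=12NT^2(NT+3)$ routes independently. The \emph{sampled instance} consists of these routes, with $w_\rho$ replaced by $w_\rho/(Q\pi_\rho)$.

\begin{lemma}\label{lem:sample}
With probability at least $9/10$, the sampled holding cost of every complete schedule lies between $1/2$ and $3/2$ times its true holding cost.
\end{lemma}

\begin{proof}
Fix a complete schedule with true holding cost $Y$. Its sampled holding cost is the average of $Q$ independent copies of
\[
X=\frac{w_\rho\cdot\mathrm{lag}(\rho)}{\pi_\rho},
\]
and $X$ has mean $Y$.

If $\rho$ has positive lag, then some item $i\in\rho$ is not ordered at the due date $d$. Every route with due date $d$ that contains $i$ then has lag at least $1$, so $Z_{di}\le Y$. Hence $X\le T\nu Z_{di}\le NT^2Y$. It follows that $0\le X\le NT^2Y$ always.

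By the Chernoff bound, the average differs from $Y$ by more than $Y/2$ with probability at most
\[
2\exp\big(-Q/(12NT^2)\big)=2e^{-NT-3}.
\]
There are at most $2^{NT}$ schedules, so the total failure probability is at most $2e^{-3}<1/10$.
\end{proof}

Run the deterministic algorithm on the sampled instance, and make its output complete. Suppose that the event of Lemma~\ref{lem:sample} occurs. An optimal schedule, made complete, has true cost at most $2\OPT$ and sampled cost at most $3\OPT$. The output therefore has sampled cost at most $\big(3(96L+32)+1\big)\OPT$. Its true cost is at most twice this amount, which is $O(\log\log T)\cdot\OPT$. \qed

\end{document}
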